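# A counting proof of the Gutman–Śpiewak lower bound for analog compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutman and Śpiewak proved that $\alpha$ times the upper metric mean dimension of a subshift of $[0,1]^{\mathbb Z}$ is a lower bound for its worst-case almost lossless compression rate with $(L,\alpha)$-Hölder decoders. Their proof rests on the Lindenstrauss–Tsukamoto variational principle. We give a one-page proof from the definitions, with no variational principle and no information theory. By compactness, finitely many decoders give every long word of the subshift a short name, and we count the names.

## 1. The theorem

A *subshift* is a nonempty closed set $S\subset[0,1]^{\mathbb Z}$ with $\sigma S=S$, where $(\sigma x)_i=x_{i+1}$. Let $\mathcal P(S)$ be the set of Borel probability measures on $S$, and $\mathcal P_\sigma(S)$ the set of invariant ones. Write $\pi_nx=(x_0,\dots,x_{n-1})$, and let $\|\cdot\|$ be the maximum norm.

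Put
$$\tau(x,y)=\sum_{i\in\mathbb Z}2^{-|i|}|x_i-y_i|,\qquad \tau_N(x,y)=\max_{0\le j<N}\tau(\sigma^jx,\sigma^jy).$$
Let $\#(S,\tau_N,\varepsilon)$ be the least number of open sets of $\tau_N$-diameter less than $\varepsilon$ that cover $S$. The *upper metric mean dimension* [5] is
$$\overline{\mathrm{mdim}}_M(S)=\limsup_{\varepsilon\to0}\frac{h(\varepsilon)}{\log(1/\varepsilon)},\qquad\text{where}\quad h(\varepsilon)=\lim_{N\to\infty}\frac{\log\#(S,\tau_N,\varepsilon)}{N}.$$

Fix $L>0$ and $0<\alpha\le1$. A *decoder* is a map $g:[0,1]^k\to[0,1]^n$ with $\|g(u)-g(v)\|\le L\|u-v\|^\alpha$ for all $u,v$. Following [1, 6], let $r(\mu,\delta,n)$ be the infimum of $k/n$ over all decoders $g:[0,1]^k\to[0,1]^n$ and Borel maps $f:[0,1]^n\to[0,1]^k$ such that
$$\mu\{x\in S: g(f(\pi_nx))\ne\pi_nx\}\le\delta .$$
Here $\inf\emptyset=\infty$. The *almost lossless compression rate* is $r(\mu,\delta)=\limsup_n r(\mu,\delta,n)$.

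**Theorem 1** (Gutman–Śpiewak [1, Theorem IV.9]). *For every subshift $S$, every $L>0$ and every $0<\alpha\le 1$,*
$$\alpha\,\overline{\mathrm{mdim}}_M(S)\le\sup_{\delta>0}\ \sup_{\mu\in\mathcal P_\sigma(S)}r(\mu,\delta).$$

## 2. Previous work and what is new

**The known proof.** The proof in [1] and its full version [2] has three parts.

1. An inequality bounds the rate-distortion function of $\mu$ in terms of $r(\mu,\delta)$.
2. That function is compared with the dynamical rate-distortion function of Lindenstrauss and Tsukamoto.
3. The Lindenstrauss–Tsukamoto variational principle [4] is applied.

Most of the work lies in the third part. The proof in [4] adapts Misiurewicz's argument [10] to mutual information. It uses Fano's inequality, results on optimal transport, and a comparison of averaged and maximal orbit metrics under a growth condition on covering numbers.

**Other available routes.** One can replace [4] by another variational principle. The principle in [3] rests on the local variational principle for open covers. Shi's principle for Katok entropy [8, Theorem 4.2] rests on the same result together with a theorem of Shapira.

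Velozo and Velozo [7, Section 3] earlier proposed a direct argument for a Katok-entropy principle. In the arXiv text, a set of large measure is fixed before a weak limit is used, and is then treated as optimal for every orbit length in the sequence. That step appears to need further justification.

**What is new.** The contribution is the proof in Section 3. I know of no earlier proof of Theorem 1 that avoids a variational principle. This one replaces all three parts above. It uses no entropy of measures, mutual information, separated sets or ergodic theorem. It needs only two textbook facts about the weak\* topology:

- $\mathcal P(S)$ is compact and metrizable.
- If $B\subset S$ is closed, then $\nu\mapsto\nu(B)$ is upper semicontinuous.

The remaining material is not needed for Theorem 1. Section 4 shows that the method also removes the supremum over $\delta$ and proves the $L^p$ version from [2]. The appendix proves the companion upper bound of [1] by the standard argument, for completeness.

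**Credit for the ingredients.** Rounding the compressed vector to a grid is taken from [1]. Lemma 2 is the Krylov–Bogolyubov argument in uniform form (compare [11]). Choosing among finitely many codebooks is a standard device of universal source coding [13]. Greedy parsing is familiar from the Ornstein–Weiss approach to the entropy theorem (see [12]), and Shi [9] recently used it in this area for a single ergodic measure. Counting words by their empirical statistics also underlies [14].

## 3. The proof

For $x\in S$ and $N\ge1$, define the empirical measure
$$\nu_{x,N}(E)=\tfrac1N\,\bigl|\{0\le i<N:\sigma^ix\in E\}\bigr|.$$

**Lemma 2.** *Suppose a family of open subsets of $\mathcal P(S)$ covers $\mathcal P_\sigma(S)$. Then, for some $N_0$, a finite subfamily covers $\{\nu_{x,N}:x\in S,\ N\ge N_0\}$.*

*Proof.* The set $\mathcal P_\sigma(S)$ is closed, hence compact. Let $V$ be the union of a finite subcover. If empirical measures with arbitrarily large $N$ lay outside $V$, a sequence of them with $N\to\infty$ would converge to some $\mu\notin V$. For continuous $\varphi$ we have $|\int(\varphi\circ\sigma-\varphi)\,d\nu_{x,N}|\le2\max|\varphi|/N$. So $\mu$ would be invariant, a contradiction. ∎

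*Proof of Theorem 1.* We may assume the right-hand side is finite. Let $R$ be any larger number. Fix $0<\varepsilon<1$ and put
$$m=\Bigl\lceil\bigl((L+1)/\varepsilon\bigr)^{1/\alpha}\Bigr\rceil,\qquad G=\{1/m,\,2/m,\,\dots,\,1\}.$$
Rounding a point of $[0,1]$ to $G$ moves it by at most $1/m<\varepsilon$. Rounding the input of a decoder to $G^k$ moves its output by at most $Lm^{-\alpha}<\varepsilon$.

**Step 1: finitely many decoders suffice.** For a decoder $g:[0,1]^k\to[0,1]^n$, define the closed set
$$B_g=\{x\in S:\ \|\pi_nx-g(u)\|\ge\varepsilon\ \text{ for all }u\in G^k\}.$$
If $g(f(\pi_nx))=\pi_nx$, then rounding $f(\pi_nx)$ shows that $x\notin B_g$. So $\mu(B_g)$ is at most the error probability of $(f,g)$.

Choose $\delta>0$ so small that $r(\mu,\delta)+\delta<R$ for all invariant $\mu$. Then every invariant measure lies in one of the open sets
$$V_g=\{\nu\in\mathcal P(S):\ k/n+\nu(B_g)<R\}.$$
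Lemma 2 gives a finite set $F$ of decoders and an integer $N_0$ such that, for all $x\in S$ and $N\ge N_0$, some $g\in F$ satisfies
$$k/n+\nu_{x,N}(B_g)<R.\tag{1}$$

**Step 2: every long word has a short name.** Given $x\in S$ and $N\ge N_0$, take $g\in F$ satisfying (1). We write a string of elements of $G$, each coloured red or blue. Start at $i=0$ and repeat the following while $i<N$.

- If $\sigma^ix\in B_g$, write in red a point of $G$ nearest to $x_i$. Increase $i$ by $1$.
- Otherwise, choose $u\in G^k$ with $\|\pi_n\sigma^ix-g(u)\|<\varepsilon$ and write its $k$ coordinates in blue. Increase $i$ by $n$.

The *name* consists of $g$ and this string. To read it, copy the red letters, apply $g$ to each successive group of $k$ blue letters, and keep the first $N$ coordinates. The result is at distance less than $\varepsilon$ from $\pi_Nx$.

There are at most $N\nu_{x,N}(B_g)$ red steps and at most $N/n+1$ blue steps. By (1), the string has length at most $RN+k$. The alphabet has $2m$ letters, so there are at most
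$$\sum_{g\in F}(2m)^{RN+k(g)+1}=C\,(2m)^{RN}$$
names, where $C$ does not depend on $N$. Hence $\pi_NS$ is covered by at most $C(2m)^{RN}$ open balls of radius $\varepsilon$.

**Step 3: pass to the metric $\tau$.** Choose $s\in\mathbb N$ with $2^{1-s}<\varepsilon$. Take the cover of $\pi_{N+2s}S$ from Step 2 and pull it back under $x\mapsto(x_{-s},\dots,x_{N+s-1})$. This gives an open cover of $S$ by sets of $\tau_N$-diameter at most
$$2\varepsilon\sum_{|i|\le s}2^{-|i|}+\sum_{|i|>s}2^{-|i|}\le6\varepsilon+2^{1-s}<7\varepsilon .$$
Letting $N\to\infty$ gives $h(7\varepsilon)\le R\log(2m)$. As $\varepsilon\to0$, we have $\log(2m)/\log\frac1{7\varepsilon}\to1/\alpha$. Therefore $\alpha\,\overline{\mathrm{mdim}}_M(S)\le R$, and the theorem follows. ∎

## 4. Two variants

For $1\le p<\infty$ and $v\in\mathbb R^n$, let $\|v\|_p=(\frac1n\sum_i|v_i|^p)^{1/p}$. Define $r_p(\mu,\delta)$ like $r(\mu,\delta)$, with two changes. The Hölder condition is taken in the norms $\|\cdot\|_p$, and the error condition is
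$$\int\|\pi_nx-g(f(\pi_nx))\|_p^p\,d\mu(x)\le\delta^p.$$

**Theorem 3.** *Let $S$, $L$ and $\alpha$ be as in Theorem 1.*

*(a) For each fixed $0<\delta<1$, we have $\alpha\,\overline{\mathrm{mdim}}_M(S)\le\sup_{\mu\in\mathcal P_\sigma(S)}r(\mu,\delta)$.*

*(b) For $1\le p<\infty$, we have $\alpha\,\overline{\mathrm{mdim}}_M(S)\le\sup_{\delta>0}\sup_{\mu\in\mathcal P_\sigma(S)}r_p(\mu,\delta)$.*

Part (a) strengthens Theorem 1. It can also be deduced from Shi's variational principle [8]. Part (b) is due to Gutman and Śpiewak [2].

*Proof.* In each part, assume the right-hand side is finite and let $R$ exceed it. Keep $\varepsilon$, $m$ and $G$ as in Section 3. Let $a(N)$ be the least number of open max-norm $\varepsilon$-balls in $\mathbb R^N$ that cover $\pi_NS$. This sequence is submultiplicative, so $b=\lim_N\frac1N\log a(N)$ exists and is finite. The argument of Step 3 gives $h(7\varepsilon)\le b$. It therefore suffices to prove
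$$b\le R\log m+c\quad\text{with $c$ independent of $\varepsilon$.}\tag{2}$$

We cut words into equal blocks. Suppose $n$ divides $N$ and $\int\varphi\,d\nu_{x,N}<t$. Averaging over residues modulo $n$ gives an *offset* $0\le\ell<n$ with
$$\frac nN\sum_{j=0}^{N/n-1}\varphi(\sigma^{\ell+jn}x)<t.\tag{3}$$
In both parts Lemma 2 supplies a finite set $F$ of decoders, and $N$ runs over large common multiples of their block lengths. A name starts with a header consisting of $g\in F$, the offset $\ell$, and $x_0,\dots,x_{\ell-1}$ rounded to $G$. The number of headers is bounded independently of $N$. The rest of the name describes the $N/n$ blocks $\pi_n\sigma^{\ell+jn}x$.

(a) Fix $\theta\in(\delta,1)$, independently of $\varepsilon$. We may assume $b\ge R\log m$. Each invariant $\mu$ has a decoder with $k<Rn$, with $\mu(B_g)<\theta$, and with $n$ so large that $a(n)\le e^{n(b+1)}$. Apply Lemma 2 to the sets $\{\nu:\nu(B_g)<\theta\}$ for these decoders.

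Call block $j$ *bad* if $\sigma^{\ell+jn}x\in B_g$. By (3), each $x$ has a decoder in $F$ and an offset for which the fraction of bad blocks is less than $\theta$. Record which blocks are bad, in one of at most $2^N$ ways. Describe each bad block by one of $a(n)$ balls, and each other block by a point of $G^k$. Since $m^R\le e^{b+1}$, this gives
$$a(N)=O\bigl(2^N\,m^{(1-\theta)RN}\,e^{\theta(b+1)N}\bigr).$$
Hence $b\le\log2+(1-\theta)R\log m+\theta(b+1)$. This implies (2) with $c=2/(1-\theta)$.

(b) The function $\varphi_g(x)=\min_{u\in G^k}\|\pi_nx-g(u)\|_1$ is continuous. Take $\delta=\varepsilon$ and use $\|\cdot\|_1\le\|\cdot\|_p\le\|\cdot\|$. Each invariant $\mu$ then has a decoder with $k<Rn$ and
$$\int\varphi_g\,d\mu\le\varepsilon+Lm^{-\alpha}<2\varepsilon.$$
Apply Lemma 2 to the sets $\{\nu:\int\varphi_g\,d\nu<2\varepsilon\}$ for these decoders. Choose an offset by (3), and describe each block by a minimizing $u\in G^k$. We obtain $O(m^{RN})$ words $w\in[0,1]^N$ such that each $x\in S$ satisfies $\sum_{i<N}|x_i-w_i|\le3\varepsilon N$ for one of them.

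Round each $(x_i-w_i)/\varepsilon$ towards zero to an integer $z_i$. Then $\|\pi_Nx-w-\varepsilon z\|<\varepsilon$ and $\sum|z_i|\le3N$. The number of such integer vectors is at most
$$2^{3N}\sum_{z\in\mathbb Z^N}2^{-\sum|z_i|}=24^N.$$
Thus (2) holds with $c=\log24$. ∎

## Appendix: the companion upper bound

The argument here is the standard random projection argument [15, 16]. No novelty is claimed for it.

Let $r^{\rm lin}_L(\mu,\delta)$ be the rate $r(\mu,\delta)$ with $f$ required to be linear. Let $r^{\rm lin}_L(S,0)$ be the corresponding rate when a single pair $(f,g)$ must have error probability zero for all $\mu\in\mathcal P_\sigma(S)$. Put $\overline{\mathrm{mdim}}_B(S)=\lim_n\frac1n\overline{\dim}_B(\pi_nS)$, where $\overline{\dim}_B$ is upper box dimension.

**Theorem 4** ([1, Theorem IV.10]). *For $0<\alpha<1$,*
$$\sup_{\delta>0}\,\sup_{\mu\in\mathcal P_\sigma(S)}\,\inf_{L>0}r^{\rm lin}_L(\mu,\delta)\le\inf_{L>0}r^{\rm lin}_L(S,0)\le\min\Bigl\{1,\frac{2}{1-\alpha}\,\overline{\mathrm{mdim}}_B(S)\Bigr\}.$$

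*Proof.* The first inequality follows from the definitions, and identity maps give the bound $1$.

Fix $n$. Put $X=\pi_nS$ and $k=\lfloor2\,\overline{\dim}_B(X)/(1-\alpha)\rfloor+1$, and choose $d$ with $2\,\overline{\dim}_B(X)<d<k(1-\alpha)$. For small $t$, taking differences of a minimal $t/2$-net of $X$ gives a $t$-net $Z_t$ of $X-X$ with $|Z_t|\le t^{-d}$.

Let $A$ be a $k\times n$ matrix with independent entries uniform on $[0,1/n]$. It maps $[0,1]^n$ into $[0,1]^k$ and satisfies $\|Az\|\le\|z\|$. For $z\ne0$, condition on all columns except one that multiplies a coordinate of $z$ of largest modulus. This gives
$$\mathbb P(\|Az\|\le2t)\le(4nt/\|z\|)^k.$$
So the probability that some $z\in Z_t$ has $\|z\|\ge t^\alpha$ and $\|Az\|\le2t$ is at most $(4n)^kt^{k(1-\alpha)-d}$. These bounds are summable over the scales $t=2^{-j}$. Hence there are a matrix $A$ and a scale $t_0\le1$ for which this event occurs at no scale $t=2^{-j}\le t_0$.

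Let $z\in X-X$ satisfy $\|Az\|\le t$ at such a scale. A nearest point $z'\in Z_t$ has $\|Az'\|\le2t$, so $\|z\|\le t^\alpha+t\le2t^\alpha$. Since also $\|z\|\le1$ on $X-X$, it follows that
$$\|z\|\le L\|Az\|^\alpha\quad\text{for all }z\in X-X,\qquad L=\max\{4,t_0^{-\alpha}\}.$$
McShane's formula
$$g_i(y)=\min\Bigl\{1,\ \min_{v\in X}\bigl(v_i+L\|y-Av\|^\alpha\bigr)\Bigr\}$$
now defines an $(L,\alpha)$-Hölder map $g:[0,1]^k\to[0,1]^n$ with $g(Av)=v$ for all $v\in X$.

For a word of length $N$, apply $A$ and $g$ to consecutive $n$-blocks, and copy the fewer than $n$ remaining coordinates. This code makes no error on $\pi_NS$, its decoder is $(L,\alpha)$-Hölder, and its rate tends to $k/n$ as $N\to\infty$. Thus $\inf_Lr^{\rm lin}_L(S,0)\le k/n$. Let $n\to\infty$. ∎
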